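\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\dv}{div}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
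\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title[Non-stable $K_1$-functors of regular local rings]
{Non-stable $K_1$-functors of ramified regular local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be any regular local ring, possibly ramified of mixed characteristic, and let $K$ be its
fraction field. Let $G$ be a reductive $R$-group scheme with a strictly proper parabolic subgroup.
We prove that $K_1^G(R)\to K_1^G(K)$ is injective if $G$ has isotropic rank at least $2$, and also
in isotropic rank $1$ apart from four Tits indices of types $E_7$ and $E_8$. These four indices are
covered as well when $R$ is geometrically regular over a field or a discrete valuation ring.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a reductive group scheme over a commutative ring $R$, and let $P$, $P^-$ be opposite
parabolic subgroups of $G$. The $R$-points of their unipotent radicals generate the elementary
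subgroup $E_P(R)$. The quotient $K_1^{G,P}(R)=G(R)/E_P(R)$ is called the non-stable $K_1$-functor
of $G$. We always take $P$ to be strictly proper, which means that it contains no non-trivial
semisimple normal subgroup of $G$. For local $R$ the subgroup $E_P(R)$ is then normal and
independent of $P$~\cite[Th. 2.1]{St1}. The group $G$ has isotropic rank $\ge n$ if each of its
non-trivial semisimple normal subgroups contains $\Gm^n$.

Suppose that $R$ is regular local with fraction field $K$. By analogy with the Serre--Grothendieck
conjecture on torsors, Gille and Stavrova~\cite{GSt2} ask whether
\begin{equation}\label{eq:K1}
K_1^{G,P}(R)\to K_1^{G,P}(K)
\end{equation}
is injective. Stavrova~\cite{St2} proved this when $R$ contains a field and $G$ has isotropic rank
$\ge2$. The main theorem of~\cite{GSt2} allows isotropic rank $1$, but there $R$ is a local ring of
a smooth curve over a field and $G$ is defined over that field. Henselian discrete valuation rings
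were treated in~\cite{GSt1}.

For torsors, the unramified case was settled by \v Cesnavi\v cius and Fedorov~\cite{CF} for
isotropic groups and by Liu~\cite{Liu} in general. Their geometric methods need smoothness over a
Dedekind ring. Tursunbaev~\cite{Tu} recently reached ramified rings for orthogonal groups with $2$
invertible, by means of Gabber's alterations of degree prime to $\ell=2$. Such alterations give no
information at the residue characteristic, and our result has no restriction of this kind.

We call $P$ \emph{exceptional} if a geometric fibre of $G$ has a simple factor of type $E_7$ in which
the Levi subgroup of $P$ has type $D_5+A_1$ or $D_6$, or a simple factor of type $E_8$ in which it
has type $D_7$ or $E_7$. These cases correspond to the rank one Tits indices $E_{7,1}^{48}$,
$E_{7,1}^{66}$, $E_{8,1}^{91}$ and $E_{8,1}^{133}$.

\begin{thm}\label{thm:main}
Let $R$ be a regular local ring with fraction field $K$, and let $G$ be a reductive $R$-group scheme
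with a strictly proper parabolic subgroup $P$. The map $K_1^{G,P}(R)\to K_1^{G,P}(K)$ is injective
in each of the following cases:
\begin{enumerate}
\item[(a)] $P$ is not exceptional;
\item[(b)] $R$ is flat and geometrically regular over a field or over a discrete valuation ring.
\end{enumerate}
\end{thm}

The main point is (a), where the dimension, the ramification and the residue field of $R$ are
arbitrary. Case (b) is obtained on the way, and it contains~\cite[Th. 1.1]{GSt2}.

\begin{cor}\label{cor:rank}
If $G$ has isotropic rank $\ge2$, or has no factors of type $E_7$ or $E_8$, then~\eqref{eq:K1} is
injective for every regular local ring $R$. In particular, $K_1(\mathcal A)\to K_1(\mathcal A\otimes_RK)$
is injective for every Azumaya $R$-algebra $\mathcal A$.
\end{cor}
\begin{proof}
In isotropic rank $\ge2$ we may choose $P$ so that it is not maximal in any geometric simple factor,
and then it is not exceptional. For the last claim take $G=\GL_n(\mathcal A)$ with $n$ large.
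\end{proof}

\begin{cor}\label{cor:R}
In the setting of Theorem~\ref{thm:main}, let $G$ be semisimple and simply connected. Then
$K_1^{G,P}(R)$ is the group $G(R)/\cR$ of $R$-equivalence classes defined in~\cite{GSt1}.
\end{cor}
\begin{proof}
We argue as in~\cite{GSt2}. The map $K_1^{G,P}(R)\to G(R)/\cR$ is onto. Its composite with
$G(R)/\cR\to G(K)/\cR=K_1^{G,P}(K)$ (see~\cite[Th. 7.2]{Gi}) is injective by the theorem.
\end{proof}

We do not settle the question for exceptional $P$ over rings not covered by (b). The only missing
ingredient there is a statement about fields, namely Lemma~\ref{lem:norm} for the four indices above.

The proof replaces a factorization of $g\in G(R)$ over $K$ by a point of a smooth scheme $M$ on which
$g$ is generically elementary. This point extends to a modification of $\Spec R$. We move the
modification to two finite flat cycles of coprime degrees, and then deform these cycles to a smooth
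base. In place of resolution of singularities we use the following auxiliary statement, which is
proved in the last section.

\begin{prop}\label{prop:lci}
Let $R$ be a domain of characteristic $0$, essentially of finite type over $\ZZ$, with fraction field
$K$, and let $\eta\in\PP^N(K)$. There is an integral scheme $\Gamma$, projective and birational over
$R$, whose local rings are complete intersections and such that $\eta$ extends to a morphism
$\Gamma\to\PP^N$.
\end{prop}

\section{Preliminary lemmas}

In this section $(A,\mm,k)$ is a Noetherian local ring. For a finite set of variables $u$ we write
$A(u)=A[u]_{\mm A[u]}$. The group $G$ is semisimple and simply connected over the base ring at hand,
and $E=E_P$. We fix a cocharacter $\lambda\colon\Gm\to G$ defining $P$. Let $L$ be its centralizer,
and let $U^+$, $U^-$ be the unipotent radicals on which it has positive, respectively negative,
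weights. They are filtered by vector groups according to weight, so they are affine spaces as
schemes. Points of $U^\pm$ will be called \emph{letters}. For any reductive $A$-group with a
cocharacter one has the Gauss decomposition~\cite[Exp. XXVI, 5.1, 5.2]{SGA3}
\begin{equation}\label{eq:gauss}
G(A)=U^+(A)\,L(A)\,U^-(A)\,U^+(A).
\end{equation}
We use two elementary facts repeatedly.

\smallskip
(A) Let $B\to C$ be a map of $A$-algebras, and let $F\in B$ be a non-zero divisor in both rings with
$B/F=C/F$. Then $G(C)\cap G(B_F)=G(B)$. For each $\gamma\in E(C_F)$ there is $\gamma_0\in E(B_F)$ such
that $\gamma^{-1}\gamma_0$ lies in $G(C)$ and is $1$ modulo $F$. To find $\gamma_0$, approximate the
letters of $\gamma$ in the $F$-adic topology.

\smallskip
(B) Let $C$ be an $A$-algebra which is complete with respect to a non-zero divisor $F$, with $C/F$
finite free over $A$. Suppose that $\varphi\in C$ generates the $k$-algebra $C/(\mm,F^2)$, and let
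$F'\in A[T]$ be its characteristic polynomial on $C/F$. Nakayama's lemma and a comparison of ranks
give $A[T]/F'^i\cong C/F^i$ for $i=1,2$. Hence $F'(\varphi)C=FC$, and (A) applies to $F'$ and the map
$A[T]\to C$, $T\mapsto\varphi$.

\smallskip
Inverting a monic polynomial is not injective on $K_1^{G,P}(A[T])$ in rank one, see~\cite{GSt2}. The
following substitute is enough for us. The triple product in its proof is modelled on the proof of
the $\PP^1$-gluing theorem in~\cite{St1}, which goes back to Suslin and Abe.

\begin{lem}\label{lem:monic}
If $F\in A[T]$ is monic and $\gamma\in G(A[T])\cap E(A[T]_F)$, then $\gamma(0)\in E(A)$.
\end{lem}
\begin{proof}
An element $x\in G(A[T^{\pm1}])$ has at most one decomposition $x=acb$ with $a\in G(A[T])$,
$c\in G(A)$, $b\in G(A[T^{-1}])$ and $a(0)=b(\infty)=1$. When it exists, let $\delta(x)$ be the class
of $c$ in $G(A)/E(A)$. It exists if $x\equiv1\bmod\mm$, because a $G$-torsor on $\PP^1_A$ with trivial
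closed fibre comes from $A$~\cite[Prop. 3.1]{CF}.

Since $\gamma\in E(A((T^{-1})))$, fact (A) gives $x\in E(A[T^{\pm1}])$ such that $\delta(x)$ is the class
of $\gamma(0)$. Multiplying $x$ by $E(A[T])$ on the left or by $E(A[T^{-1}])$ on the right does not
change $\delta(x)$. We have $G(k[T])=G(k)E(k[T])$ by~\cite{M}, so we can make $x$ constant modulo
$\mm$. Setting $T=1$ shows that this constant lies in $E(k)$. Thus we may assume
$x\equiv1\bmod\mm$, and we must prove that $\delta(x)=1$.

Embed $G$ in $\GL_n$ so that $\lambda$ is diagonal. Each matrix entry has a weight $w$ under
conjugation by $\lambda$. Let $N$ be a positive multiple of $2w$ for all weights $w\ne0$. For
$s\in\ZZ$ put $y_s=\lambda(T)^sy\lambda(T)^{-s}$. Define
$$
Q_s^\pm=\{y\in G(A[T^{\pm N}]):\ y_s\in G(A[T^{\pm1}]_{\pm}),\ y_s\equiv1\bmod T^{\pm1}\},
$$
where $A[T^{\pm1}]_+=A[T]$ and $A[T^{\pm1}]_-=A[T^{-1}]$. Let $H_s$ be the centralizer of
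$\lambda^s(\mu_N)$. For $c\in G(A)$ we have $c_{-s}\in G(A[T^{\pm N}])$ if and only if $c\in H_s(A)$.
The identity component $H_s^0$ is reductive, and $H_s=L$ for odd $s$. Put
$$
V_s^\pm=\{c_{-s}:c\in (U^\pm\cap H_s)(A)\},\qquad C_s=\{c_{-s}:c\in H_s^0(A)\cap E(A)\}.
$$
The group $C_s$ contains $V_s^\pm$ and normalizes $Q^\pm_s$.

For $y\in G(A[T^{\pm N}])$, the exponents of $T$ in an entry of $y_s$ of weight $w\ne0$ have the form
$w(2j+s)$ with $j\in\ZZ$. Comparing signs, and applying~\eqref{eq:gauss} to $H_s^0$, we get for even $s$
\begin{equation}\label{eq:wall}
\begin{aligned}
Q_{s+1}^\pm&=Q_s^\pm V_s^\pm, &\qquad C_s&=V_s^+C_{s+1}V_s^-V_s^+,\\
Q_{s-1}^\pm&=Q_s^\pm V_s^\mp, &\qquad C_s&=V_s^-C_{s-1}V_s^+V_s^-.
\end{aligned}
\end{equation}
Let $\cE$ be the group generated by all the $V_s^\pm$. It contains $E(A)$, hence all the $C_s$. The
weight filtration shows that $U^\pm(A[T^q:q\in\QQ])$ is generated by the elements
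$\lambda(T^q)u\lambda(T^{-q})$ with $u\in U^\pm(A)$ and $q\in\QQ$. So after a substitution
$T\mapsto T^m$, which does not change $\delta(x)$, we have $x\in\cE$.

Let $y\in G(A[T^{\pm N}])$ be $1$ modulo $\mm$. Then $y_s$ is fixed by the action
$z(T)\mapsto\lambda(\zeta)^{-s}z(\zeta T)\lambda(\zeta)^s$ of the group scheme $\mu_N$. By uniqueness,
so are the three factors of $y_s$. For odd $s$ this says that $y=a\,l\,b$ with $a\in Q_s^+$,
$l\in L(A)$ and $b\in Q_s^-$. By~\eqref{eq:wall}, $\delta(y_{s\pm1})$ and $\delta(y_s)$ all equal the
class of $l$. Thus $\delta(y_s)$ is independent of $s$. Conjugating $y$ by an element of $V_s^\pm$
does not change $\delta(y_s)$. Therefore $\delta(eye^{-1})=\delta(y)$ for all $e\in\cE$.

Now put $\bar Q_s^\pm=Q_s^\pm\cap\cE$. The identities~\eqref{eq:wall} also hold for these groups, and
they show that the set $\bar Q_s^+C_s\bar Q_s^-\bar Q_s^+$ is independent of $s$. This set contains $1$
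and is stable under left multiplication by every $C_s$, so it equals $\cE$. Taking $s=0$, write
$x=acba'$ with $a,a'\in\bar Q_0^+$, $b\in\bar Q_0^-$ and $c\in E(A)$. Then
$\delta(x)=\delta(a'xa'^{-1})=\delta(a'a\,c\,b)=1$.
\end{proof}

\begin{lem}\label{lem:nagata}
One has $G(A)\cap E(A(u))=E(A)$.
\end{lem}
\begin{proof}
If $k$ is infinite, specialize $u$. So let $k$ be finite and let $u$ be a single variable. We use
Panin's device of enlarging residue fields by an \'etale cover. An element $g$ of the intersection is
elementary off a relative effective Cartier divisor $Z\subset\PP^1_A$, and we may assume that $Z$
contains the zero section. Let $C_0$ be the completion along $Z$. It is a semilocal ring in which $Z$
has an equation $F$.

For $N\gg0$ choose a monic $Q\in C_0[y]$ of degree $N$ as follows. On the zero section $Q=yQ_1$, with
$Q_1$ irreducible modulo $\mm$. At all other closed points $Q$ is irreducible. Then $C=C_0[y]/Q$ is
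finite \'etale over $C_0$, and the zero section lifts to $\sigma\colon C\to A$ with $\sigma(F)=0$. We
have $C/\mm C=\prod k_i[[z_i]]$, and the number of factors does not depend on $N$. The factor
corresponding to $\sigma$ has $k_0=k$, and $[k_i:k]\ge N-1$ for the others.

Hence the $k_i$ have generators $\theta_i$ over $k$ with distinct minimal polynomials and $\theta_0=0$.
Lift $(\theta_i+z_i)$ to $\varphi\in C$ with $\sigma(\varphi)=0$. By (B) and (A) there is
$\gamma\in G(A[T])\cap E(A[T]_{F'})$ with $\gamma(\varphi)\equiv g\bmod F$. Then $\gamma(0)=g$, and
Lemma~\ref{lem:monic} applies.
\end{proof}

\begin{lem}\label{lem:section}
Assume that $k$ is infinite. Let $S$ be a smooth $A$-scheme with a section $\sigma$, and let
$S^\circ\subset S$ be an open subscheme whose closed fibre is dense in $S_k$ near $\sigma(\mm)$. If
$g\in G(A)$ lies in $E(\cO(S^\circ))$, then $g\in E(A)$.
\end{lem}
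\begin{proof}
Let $B'$ be the local ring of $S$ at $\sigma(\mm)$. Then $g\in E(B'_h)$ for some $h\notin\mm B'$. Take
\'etale coordinates vanishing on $\sigma$ and restrict to a general line through the origin. This
reduces us to the case where $S$ is a curve with coordinate $t$. We may assume that $t$ divides $h$.

We first pass to the affine line, in the manner of Lindel and Ojanguren. By Zariski's main theorem,
$B'/h$ is the localization of a finite $A$-algebra $A_1$ at a maximal ideal. Choose an element of $A_1$
which equals $t$ in the corresponding factor of $A_1/\mm A_1$ and equals $1$ in the other factors.
Lift its image in $B'/h$ to $T\in t+\mm B'$, and replace $T$ by $T-\sigma^*T$. Then
$B=A[T]_{(\mm,T)}\to B'$ is essentially \'etale, and $B\to B'/h$ is onto by Nakayama's lemma.

Let $I$ be the kernel of the last map. The ring $B'/IB'$ is local and essentially \'etale over $B/I$,
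and it retracts onto $B/I$. So $IB'=hB'$. Hence we may assume that $h\in B$ and $B/h=B'/h$. By (A)
there is $\gamma\in G(B)\cap E(B_h)$ with $\gamma(0)=g$. As $k$ is infinite, we can change the
coordinate on $\PP^1_A$, keeping $0$ fixed, so that all the letters of $\gamma$ are regular at $\infty$.
Then
$$
\gamma\in G(A[T]_{F_1})\cap E(A[T]_F),\qquad F_1\mid F\ \text{ both monic},\quad F_1(0)\in A^\times.
$$

Next we move the poles of the letters away from $0$. Let $C$ be the $F$-adic completion of $A[T]$, and
let $N\gg0$. Choose $\varphi\in T+F_1^NA[T]$ whose reduction modulo $\mm$ agrees with $T+c$ to second
order at those zeros of $F$ which are not zeros of $F_1$. For general $c\in k$, the map $\varphi$ is
\'etale, injective and non-zero at the geometric zeros of $F$ modulo $\mm$. So (B) applies, with
$F'(0)\in A^\times$ and $F_1\mid F'$. Moreover $F_1(\varphi)/F_1\in C^\times$. Since $N$ is large compared
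with the order of the poles of $\gamma^{\pm1}$ along $F_1$, we get $\gamma(\varphi)^{-1}\gamma\in G(C)$.

By (A) there is $e\in E(A[T]_{F'})$ with $\gamma^{-1}e(\varphi)\in G(C)$. Then
$(\gamma^{-1}e)(\varphi)\in G(C)$, so $\gamma^{-1}e\in G(A[T])\cap E(A[T]_{FF'})$.
Lemma~\ref{lem:monic} gives $g^{-1}e(0)\in E(A)$. Since $e(0)\in E(A)$, we are done.
\end{proof}

\begin{lem}\label{lem:word}
If $k$ is infinite, there are $h_1,\dots,h_m\in E(A)$ such that the map $e\colon (U^+)^m\to G$,
$(u_i)\mapsto\prod h_iu_ih_i^{-1}$, is smooth along the unit section.
\end{lem}
\begin{proof}
The group $E(k)$ is Zariski dense in $G_k$. So it suffices to check over $\bar k$ that $\Lie U^+$
generates $\Lie G$ as a $G$-module. The submodule it generates contains the highest root space of each
simple factor, hence all long root spaces. If $\alpha$ is long and $\alpha+\beta$ is short, then
$\alpha-\beta$ is not a root and the structure constant $N_{\beta,\alpha}$ is $\pm1$. So the submodule
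contains all root spaces and all coroots. These span $\Lie G$, because $G$ is simply connected.
\end{proof}

\begin{lem}\label{lem:M}
Let $G$ be defined over a discrete valuation ring $O$ with infinite residue field. Let $R$ be an
$O$-algebra which is a domain with fraction field $K$, and let $g\in G(O)$ become elementary over $K$.
Then there are a smooth quasi-projective $O$-scheme $M$, a fibrewise dense open $M^\circ\subset M$ with
$g\in E(\cO(M^\circ))$, and a point $\eta\in M^\circ(K)$ which extends to a point of $M$ over every
valuation ring of $K$ containing $R$.
\end{lem}
\begin{proof}
Throughout, $V$ runs over the valuation rings of $\bar K$ containing $R$, and $v$ is the valuation of
$V$. These rings are strictly henselian, so $V$-points lift along \'etale and smooth covers.

\emph{Step 1. Charts.} Let $X$ be the wonderful compactification of $G^{ad}$, see~\cite[Ch. 6]{BK}
over a field and~\cite{Li} over a base. It is a smooth projective $O$-scheme with an action of
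$G^{ad}\times G^{ad}$. After a finite \'etale extension of $O$, the boundary $X\setminus G^{ad}$ is a
relative strict normal crossings divisor with invariant components. The Lie algebra of
$G^{ad}\times G^{ad}$ surjects onto the tangent spaces of all strata. Let $G$ act on $X$ from the left.
Embed $X$ in a projective space on which $\lambda$ acts diagonally, with weights $w_a$, and put
$\kappa=\max|w_a-w_b|$.

After the above extension, every $\lambda$-fixed point $p$ of $X$ has a $\lambda$-stable open
neighbourhood $\Omega$ with \'etale coordinates $y_1,\dots,y_d$ such that:
\begin{itemize}
\item $y_i(\lambda(t)x)=t^{k_i}y_i(x)$, with $|k_i|\le\kappa$;
\item the boundary components that meet $\Omega$ have equations $y_1,\dots,y_b$;
\item the differentials $dy_i$ with $i\in I=\{i>b:k_i<0\}$ are linearly independent on $\Lie U^-$ at
every point of $\Omega$.
\end{itemize}
Indeed, choose the $y_i$ homogeneous in the graded ring of an invariant affine neighbourhood. The last
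condition holds at $p$, because the negative weight part of the tangent space to the stratum is the
image of $\Lie U^-$. All the conditions hold on $\lambda$-stable open sets.

\emph{Step 2. Subdividing the factorization.} Conjugation by $\lambda(f)^{\pm1}$, for a suitable
$0\ne f\in R$, clears the denominators of finitely many letters. So $g=g_n\cdots g_1$, where each $g_j$
either lies in $U^\pm(R)$ or equals $\lambda(f)^{\pm1}$, and the exponents of $\lambda(f)$ add up to
zero. Let $x_{j,a}$ be the non-zero homogeneous coordinates of $x_j=g_j\cdots g_1\in X(K)$, for
$0\le j\le n$.

Let $\TT$ be the split $O$-torus with a basis of characters $[f]$, $[x_{j,a}]$. It has a tautological
$K$-point. Let $\cB$ be the set of rational characters
$$
0,\qquad [f],\qquad \pm\frac{[x_{j,a}]-[x_{j,b}]}{w_a-w_b}\quad(w_a\neq w_b).
$$
Choose a smooth projective fan such that every integral combination of $\cB$ with coefficients of
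absolute value at most $2\kappa n|\cB|$ is either $\ge0$ or $\le0$ on each cone. In the associated
toric $O$-scheme take the open set on which $[f]$ is regular. Let $\cZ$ be its root stack of order $r$
along the boundary divisors, where $r\cB$ is integral. The stack $\cZ$ is smooth over $O$, and $\TT$ is
fibrewise dense in it. The elements of $\cB$ define Cartier divisors on $\cZ$. The tautological point
extends to every $V$, and we fix such extensions.

Truncate the elements of $\cB$ to lie between $0$ and $[f]$, and sort them on each cone. This gives
Cartier divisors
$$
0=B_0\le B_1\le\dots\le B_c=\dv[f],\qquad c=|\cB|-1.
$$
Locally on $\cZ$ each $B_l$ comes from $\cB$, and each element of $\cB$ is either $\le B_{l-1}$ or
$\ge B_l$. Let $b_l$ be a local equation of $B_l$, with $b_0=1$ and $b_c=[f]$. We split multiplication
by $\lambda(f)^{\pm1}$ into the $c$ steps $\lambda(s)^{\pm1}$, $s=b_l/b_{l-1}$. The result of the $l$-th
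step depends on the choice of $b_l$ through the action of $\lambda$. So globally it is a section of the
twist of $X$ by the line bundle $\cO(B_l)$. We twist $U^\pm$ in the same way, by conjugation, and omit
these twists from the notation. Over $\TT$ we take $b_l=1$ for $l<c$.

\emph{Step 3. Performing the steps.} For each initial segment of the subdivided product we construct
a smooth quasi-projective morphism $\cM\to\cZ$, a map $x\colon\cM\to X$, and a $K$-point $\eta$ of
$\cM^\circ=\cM\times_\cZ\TT$ above the tautological point, with the following properties.
\begin{enumerate}
\item[(i)] On $\cM^\circ$ the map $x$ is the product of the steps of the segment, where the letters
$g_j$ are replaced by sections of $U^\pm$ and some further sections of $U^\pm$ are inserted. At $\eta$
the former equal $g_j$ and the latter equal $1$.
\item[(ii)] The point $\eta$ extends to every $V$.
\item[(iii)] Near the closed point of each $V$, the pullback by $x$ of each boundary component is the
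divisor of an integral combination of $\cB$. Its coefficients have absolute value at most $2\kappa$
times the number of steps performed.
\end{enumerate}
We begin with $\cM=\cZ$ and $x=1$. For a letter $g_j\in U^\pm(R)$ we pass to $\cM\times U^\pm$, to the
map $(m,h)\mapsto hx(m)$ and to the point $(\eta,g_j)$.

Consider a step $\lambda(s)$; the case of $\lambda(s)^{-1}$ is symmetric. Put $\cM'=\cM\times U^-$ and
$x'(m,h)=hx(m)$, and lift $\eta$ by $h=1$. Let $\mathcal N\subset\cM'\times X$ be the closure of the graph
of $\lambda(s)x'$ over $\TT$. We take for the new $\cM$ the smooth locus of $\mathcal N\to\cZ$, and for
the new $x$ the projection $x''$ to $X$. Since $X$ is proper, $\eta$ extends to a $V$-point of
$\mathcal N$. We must show that this point lies in the smooth locus and that (iii) holds there. Both are
clear if $v(s)=0$, so assume $v(s)>0$.

We have $x(\eta)=\lambda(b_{l-1})x_j$ for some $j$ and $l$. By the choice of $\cB$, two non-zero
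coordinates of $\lambda(t)x(\eta)$ of different weights cannot have the same valuation when
$0<v(t)<v(s)$. So the least valuation is attained in a single weight throughout this interval, and it
is still attained in that weight at both ends. Hence the reduction $p$ of $\lambda(\sqrt s)x(\eta)$ is
fixed by $\lambda$, and it lies in the closures of the $\lambda$-orbits of the reductions of $x(\eta)$
and of $\lambda(s)x(\eta)$. Both of these $V$-points therefore lie in the chart $\Omega$ around $p$.

For $i\le b$, property (iii) and the choice of the fan show that $s^{k_i}y_i(x')$ or its inverse is
regular near the closed point of $V$. Its value at $\eta$ is $y_i(\lambda(s)x(\eta))\in V$. So the
function itself is regular on a neighbourhood $W\subset x'^{-1}(\Omega)$ of that point. Define
$N\subset W\times\Omega$ by the equations
$$
y_i(x'')=s^{k_i}y_i(x')\quad(i\notin I),\qquad s^{-k_i}y_i(x'')=y_i(x')\quad(i\in I).
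$$
Differentiate them in the directions of the $y_i(x'')$ with $i\notin I$, and of $h\in U^-$. The
resulting matrix is block triangular and has rank $d$ by Step 1. So $N$ is smooth over $\cM$.

Over $\TT$ the map $N\to W$ is \'etale and separated, and our graph is a section of it. As $N$ is
regular, the closure $\mathcal N\cap(W\times\Omega)$ of the graph is a union of connected components of
$N$. This proves smoothness, and the equations with $i\le b$ give (iii).

\emph{Step 4. Conclusion.} After the last step $x(\eta)$ is the image of $g$, so we may replace $\cM$
by $x^{-1}(G^{ad})$. The exponents of $\lambda([f])$ cancel and $\lambda$ normalizes $U^\pm$. So the
product in (i) is an element $\tilde x$ of $E(\cO(\cM^\circ))$. It extends to $\tilde x\colon\cM\to G$,
because $\cM$ is normal and $G\to G^{ad}$ is finite. With $e$ as in Lemma~\ref{lem:word}, replace $\cM$
by the stack of pairs $(m,u)$ such that $e$ is smooth at $u$ and $e(u)\tilde x(m)=g$. Lift $\eta$ by
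$u=1$. The new $\cM$ is smooth over $\cZ$ and satisfies (ii), and $g\in E(\cO(\cM^\circ))$.

The smooth $O$-stack $\cM$ has finite inertia and diagonalizable stabilizers, and $\cM^\circ$ is a
fibrewise dense open subscheme. By Bergh's functorial destackification~\cite[Th. 1.2]{Be}, a sequence
of blow-ups and root constructions, with $O$-smooth centres disjoint from $\cM^\circ$, turns $\cM$ into
a stack whose coarse space $M$ is smooth over $O$. This stack is obtained from $\Spec O$ by
quasi-projective morphisms and root constructions, so $M$ is quasi-projective. The open set
$M^\circ=\cM^\circ$ is still fibrewise dense. By properness of the modifications, $\eta$ extends to
$M(V)$, hence to $M(V\cap K)$.
\end{proof}

\begin{cor}\label{cor:smooth}
Let $G$ be defined over $O$, where $O$ is an infinite field or a discrete valuation ring with infinite
residue field. Let $S$ be an integral smooth $O$-scheme, and let $g\in G(O)$ be elementary over the
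function field of $S$. If $O\to A$ is a local homomorphism and $S(A)\ne\emptyset$, then $g\in E(A)$.
\end{cor}
\begin{proof}
For a discrete valuation ring $D$ with infinite residue field, Lemma~\ref{lem:M} with $O=R=D$ and
Lemma~\ref{lem:section} give $G(D)\cap E(\Frac D)=E(D)$. Hence $g$ is elementary near the generic point
of each component of the closed fibre of $S$. Now apply Lemma~\ref{lem:section} to $S\times_OA$.
\end{proof}

The moving construction in the next proof is due to Tursunbaev~\cite[Lemma 2.1]{Tu}, following Panin
and Pimenov. We repeat it because our compactification is singular.

\begin{lem}\label{lem:move}
Let $O\to R$ be an injective local map from a discrete valuation ring to a Noetherian local domain.
Let $M$ be an integral smooth quasi-projective $O$-scheme, and let $M^\circ\ne\emptyset$ be open in $M$.
Suppose that there is an integral scheme $\Gamma$, projective and birational over $R$, with a local
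complete intersection $R$-morphism $\Gamma\to M_R$. Then there is an integral smooth $O$-scheme $S$,
with function field $F$, such that $S(R(u))\ne\emptyset$ for some variables $u$ and $M^\circ_F$ has a
zero-cycle of degree $1$.
\end{lem}
\begin{proof}
Let $\bar M$ be the closure of $M$ in a projective space. It is flat over $O$, of relative dimension
$n$, say. By a \emph{cycle} we mean a projective $R$-scheme $Z$ with finite generic fibre, together with
a local complete intersection morphism $Z\to\bar M_R$ of virtual codimension $n$. Let $\deg Z$ be the
degree of its generic fibre, and let $\epsilon(Z)$ be the dimension of its closed fibre. Thus $\Gamma$
is a cycle of degree $1$.

Embed a cycle $Z$ in $Y_R$, where $Y=\PP^N\times\bar M$ and $N\ge1$. This is a regular immersion of
codimension $c=N+n$. Let $Y'$ be the blow-up of $Y_R$ along $Z$, with exceptional divisor $\Delta$. The
map $Y'\to Y_R$ is a local complete intersection of virtual dimension $0$. The closed fibre of $\Delta$
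has dimension $\epsilon(Z)+c-1$, and the rest of the closed fibre of $Y'$ has dimension at most $c$.

Let $H$ be ample on $Y$, and take $m$ so large that $mH-\Delta$ is very ample. Replace $R$ by $R(u)$, and
let $Z'\subset Y'$ be cut out by $c$ sections of $mH-\Delta$ with independent variable coefficients.
Locally each equation can be solved for one of its variables. So the equations form a regular sequence
on $Y'$ and on its fibres. Thus $Z'$ is a cycle whose generic fibre lies over $M^\circ$, and
$$
\epsilon(Z')\le\max(0,\epsilon(Z)-1),\qquad 0<\deg Z'=(mH-\Delta)^c=m^cH^c-\deg Z.
$$
If $\epsilon(Z)=0$, then $Z'$ misses $\Delta$. In that case $Z'$ is a closed subscheme of $Y_R$, finite
flat over $R$, and locally defined by a sequence which is regular on the closed fibre.

Starting from $\Gamma$ and iterating, we reach such a finite flat subscheme, of some degree $d_1$. Repeat
the process with all the numbers $m$ divisible by $d_1$. We get a second subscheme, of degree
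$d_2\equiv\pm1\bmod d_1$. The two subschemes define an $R(u)$-point of a product of two Hilbert schemes
of points over $O$. This product is smooth at the image of the closed point. Indeed, the ambient
schemes are flat over $O$, so an infinitesimal deformation is given by lifts of the regular sequences,
and it can be continued by lifting them further.

Let $S$ be an integral smooth neighbourhood of that image. The two universal subschemes lie over
$M^\circ$ at the image of the generic point of $\Spec R(u)$, hence also at the generic point of $S$.
They give zero-cycles of coprime degrees $d_1$, $d_2$ on $M^\circ_F$.
\end{proof}

\begin{lem}\label{lem:norm}
Let $G$ be defined over a field $F$ of characteristic $0$, and assume that $P$ is not exceptional. If
$g\in G(F)$ becomes elementary over an extension $F'$ of degree $n$, then $g^n\in E(F)$.
\end{lem}
\begin{proof}
By Weil restriction we may assume that $G$ is absolutely almost simple. By~\cite[Th. 7.2]{Gi}, $E(F)$
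consists of the $R$-trivial elements, that is, those joined to $1$ by a rational curve. A rational map
of groups which sends $1$ to $1$ preserves $R$-triviality wherever it is defined.

The equality $G(F)=E(F)$ is known for types $B$, $C$, $G_2$, $F_4$, for spin groups of quadratic forms,
for trialitarian $D_4$, and for all isotropic groups of type $E$ other than ${}^2E_{6,1}^{35}$ and the
four excluded indices. See~\cite{Gi,PR,Pr,Ga}, together with~\cite{PTW} for $E_{8,2}^{66}$
and~\cite{ACP,Th} for $E_{7,1}^{78}$ and $E_{8,2}^{78}$.

For ${}^2E_{6,1}^{35}$ we may take $g\in L(F)$. It is $R$-trivial in $L(F')$, as one sees by projecting
the big cell to $L$. The norm principle of Gille and Merkurjev~\cite{Me} says that the images of
$R$-trivial elements in the torus $L/L^{der}$ are stable under norms. So $g^n$ is the product of an
$R$-trivial element and an element of $L^{der}(F)$. The group $L^{der}$ is simply connected of type $A_5$.
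Since $6$ is square-free, all its points are $R$-trivial~\cite{CM}.

There remain the groups $\SL_m(D)$, $\SU(h)$ and $\Spin(h)$, with $D$ a division algebra. In the second
case $D$ has a unitary involution and $h$ is an isotropic hermitian form of rank $m$. In the third, $D$
has a symplectic involution and $h$ is an isotropic skew-hermitian form of rank $m$. In the three cases
define an $F$-group $J_r$ as
$$
\SL_r(D),\qquad\{a\in\GL_r(D):\Nrd a\in\mathbb G_{m,F}\},\qquad\{(a,c)\in\GL_r(D)\times\Gm:\Nrd a=c^2\}.
$$
The product of the pivots in Gaussian elimination gives a rational map $\det\colon J_r\dashrightarrow J_1$
which is defined at diagonal matrices. The regular representation of $F'$, with the norm on $c$, gives
a homomorphism $R_{F'/F}(J_{1,F'})\to J_n$. Its composite with $\det$ sends $j\in J_1(F)$ to $j^n$. So
$j^n$ is $R$-trivial over $F$ whenever $j$ is $R$-trivial over $F'$.

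Embed $J_1$ in $G$ by $\mathrm{diag}(a,1,\dots,1)$ in the first case. In the other cases use
$\mathrm{diag}(a,\bar a^{-1})$ on a hyperbolic plane; in the third case $J_1$ is the full preimage of this
copy of $\GL_1(D)$. Then $G(F)=E(F)J_1(F)$, cf.~\cite{Wa}. For $\SL_m(D)$ this is Gaussian elimination.
For the other groups, recall that the isometry group of $h$ is generated by
quasi-reflections~\cite{Di}. Eichler transformations move the axis of any of them into the plane, and the
isometry group of the plane is generated by transvections and $\GL_1(D)$.

So we may assume that $g=j\in J_1(F)$, and it suffices to show that $j$ is $R$-trivial in $J_1(F')$. In
the first case apply $\det$. In the other cases define $\nu\colon\GL_1(D)\to J_1$ by $\nu(b)=b\bar b$,
respectively $\nu(b)=(b\bar b,\Nrd b)$. The values of $\nu$ are $R$-trivial. Multiplying $j$ by $\nu(2)$ if
necessary, we may assume that its component $a$ is not $-1$.

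Let $\theta\colon G\dashrightarrow J_m$ send an element with underlying isometry $z$ to $(1+z)/2$. For
$\SU(h)$ this lies in $J_m$ because $\Nrd z=1$. For $\Spin(h)$ we take as $c$ the character of the full
spin representation divided by its degree; its square is $\Nrd((1+z)/2)$. Then
$$
\det\theta(j)=\nu\bigl((1+a)/2\bigr)\,\nu(a)^{-1}j.
$$
On the first component this is a direct computation, and the signs of $c$ agree because $J_1$ is
connected. The left side is $R$-trivial over $F'$, hence so is $j$.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g\in G(R)\cap E_P(K)$. We must show that $g\in E_P(R)$.

We reduce to simply connected groups as in~\cite[Lemma 3.1]{GSt2}. Clearly $g\in G^{der}(R)$. Let $C$ be
the kernel of $G^{sc}\to G^{der}$. The map $H^1_{fppf}(R,C)\to H^1_{fppf}(K,C)$ is
injective~\cite[Th. 4.1]{CTS}, so $g$ lifts to $G^{sc}(R)$. Since $C(K)=C(R)$, the lift can be chosen
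elementary over $K$. From now on $G$ is semisimple and simply connected, and we use the notation of
Section 2.

In case (b) let $W$ be the given field or discrete valuation ring, localized so that $W\to R$ is local.
By Popescu's desingularization theorem and a limit argument, we may assume that $R$ is essentially smooth
over $W$. In case (a) we may assume that $R$ has mixed characteristic $(0,p)$, since otherwise (b)
applies, and we put $W=\ZZ_{(p)}$. Every regular local ring is a filtered colimit of regular local rings
essentially of finite type over $\ZZ$~\cite{Po}. So we may assume that $R$ is essentially of finite type
over $W$. In both cases Lemma~\ref{lem:nagata} allows us to replace $R$ by $R(u)$ at any time. In
particular we may assume that its residue field is infinite.

Next we make $G$ and $g$ constant. Let $(G_0,\lambda_0)$ be the split $W$-form of $(G,\lambda)$. Its
automorphism group $H$ is smooth and affine. Embed $H$ in $\GL_{n,W}$. The quotient $\GL_n/H$ is a smooth
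$W$-scheme~\cite{An}. It carries the $\GL_n$-equivariant group scheme $\cG=\GL_n\times^HG_0$ together with
a cocharacter. As $R$ is local, $(G,\lambda)$ is the fibre of this family at an $R$-point. With $e$ as in
Lemma~\ref{lem:word}, consider
$$
\GL_{n,R}\times(U^+)^m\to\cG\times_WR,\qquad (h,u)\mapsto h\cdot(g\,e(u)).
$$
This map is smooth at the generic point of the closed fibre of its source. The local ring $R_1$ at that
point has the form $R(u)$.

Let $O$ be the local ring of $\cG$ at the generic point of its closed fibre over $W$. It is an infinite
field, or a discrete valuation ring with infinite residue field and the same uniformizer as $W$. We
obtain an injective local map $O\to R_1$, and it is essentially smooth in case (b). The tautological
group, cocharacter and section over $O$ pull back to $(G,\lambda,g\,e(u))$. Replacing $R$ by $R_1$ and $g$
by $g\,e(u)$, we may assume that $G$, $\lambda$ and $g$ are defined over $O$.

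In case (b), $R$ is a local ring of an integral smooth $O$-scheme with function field $K$.
Corollary~\ref{cor:smooth} gives $g\in E(R)$.

In case (a), take $M\subset\PP^N_O$, $M^\circ$ and $\eta$ from Lemma~\ref{lem:M}. Replace $M$ by its
connected component containing $\eta$. Proposition~\ref{prop:lci} extends $\eta$ to a map
$\Gamma\to\PP^N_O$. Every local ring of $\Gamma$ is dominated by a valuation ring of $K$ containing $R$, so
this map factors through $M$. The scheme $M_R$ is regular because $R$ is, and the local rings of $\Gamma$
are complete intersections. Hence $\Gamma\to M_R$ is a local complete intersection morphism.

Let $S$ and $F$ be given by Lemma~\ref{lem:move}. The element $g$ is elementary over the residue field of
every closed point of $M^\circ_F$, and the degrees of these points have greatest common divisor $1$. The
field $F$ has characteristic $0$, and $P_F$ is not exceptional. So $g\in E(F)$ by Lemma~\ref{lem:norm}.
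Corollary~\ref{cor:smooth} now gives $g\in E(R(u))$, and Lemma~\ref{lem:nagata} gives $g\in E(R)$.
\end{proof}

\section{Proof of Proposition~\ref{prop:lci}}

We proceed one variable at a time, as in de Jong's method of curve fibrations, but we never extend the
function field. The main tool is the expansion in key polynomials of MacLane~\cite{ML}. The models
below are analogues of Tevelev's tropical compactifications~\cite{Te}.

Let $K$ be a finitely generated field of characteristic $0$. A \emph{monomial model} of $K$ consists of
an integral projective local complete intersection $\ZZ$-scheme $Y$ with function field $K$, a subgroup
$\Lambda\subset K^\times$ whose elements are called monomials, and effective Cartier divisors
$D_1,\dots,D_r$ on $Y$, such that:
\begin{enumerate}
\item[(M1)] any $k$ of the $D_i$ meet in codimension at least $k$;
\item[(M2)] each $D_i$ is locally defined by a monomial, and the divisor of each monomial is an integral
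combination of the $D_i$;
\item[(M3)] each local ring of $Y$ is a localization of a ring generated by monomials.
\end{enumerate}
Since $Y$ is Cohen--Macaulay, the equations of the $D_i$ through a point form a regular sequence. Two
monomials $a$, $b$ are \emph{comparable} if at each point of $Y$ one of $a/b$, $b/a$ is regular. The
following lemma is Goward's algorithm~\cite{Go}.

\begin{lem}\label{lem:compare}
Finitely many monomials can be made pairwise comparable by passing to another monomial model with the
same group $\Lambda$.
\end{lem}
\begin{proof}
Blow up $D_i\cap D_j$. Pull back all the divisors, subtract the exceptional divisor from $D_i$ and $D_j$,
and add it to the list. A chart of the blow-up has the form $\cO_Y[z]/(t_j-t_iz)$, where $t_i$, $t_j$ are
monomial equations. One reads off from it that the result is again a monomial model. Comparable
monomials stay comparable.

Let $\dv(a/b)=\sum m_iD_i$. Call $(i,j)$ bad if $m_i>0>m_j$ and $D_i\cap D_j\neq\emptyset$. Blow up a bad
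pair with $m_i-m_j$ maximal. This separates $D_i$ from $D_j$. The new divisor has coefficient $m_i+m_j$,
and it meets only divisors which previously met both $D_i$ and $D_j$. So all new bad pairs have smaller
difference. The process therefore ends with no bad pairs, and then $a$ and $b$ are comparable.
\end{proof}

\begin{lem}\label{lem:models}
Every finite subset of $K^\times$ consists of monomials for some monomial model of $K$.
\end{lem}
\begin{proof}
For $K=\QQ$ take $\Spec\ZZ$ with finitely many primes. By induction it suffices to pass from a field
$K_0$ to a simple extension $K$ of it.

\emph{The case $K=K_0(T)$.} Choose a finite set $\cS$ of monic irreducible polynomials containing $T$ and
the irreducible factors of the given elements. For $F,f\in\cS$ with $\deg f\le\deg F$ write
\begin{equation}\label{eq:exp}
F=\sum_ia_if^i,\qquad\deg a_i<\deg f.
\end{equation}
Enlarge $\cS$ so that it contains the monic irreducible factors of all the non-zero $a_i$. If we treat the
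polynomials $f$ in order of decreasing degree, this takes finitely many steps. Take a monomial model
$(Y_0,\Lambda_0)$ of $K_0$ such that $\Lambda_0$ contains the leading coefficients of the given elements and
of all the non-zero $a_i$.

List $\cS$ as $f_1=T,f_2,\dots$ in order of non-decreasing degree. The scheme $\PP^1\times Y_0$, with the
divisors $0$ and $\infty$ added, is a monomial model for $\langle\Lambda_0,T\rangle$. Suppose that $Y$ is a
monomial model for $\Lambda=\langle\Lambda_0,f_1,\dots,f_{j-1}\rangle$. We adjoin $F=f_j$.

For $f\in\{f_1,\dots,f_{j-1}\}$ the non-zero terms of~\eqref{eq:exp} lie in $\Lambda$. By
Lemma~\ref{lem:compare} we may assume that all these terms, for all such $f$, are comparable. Let
$\Delta_f$ be the minimum of the divisors of the terms in the expansion with respect to $f$. Put
$\Delta=\max_f\Delta_f$. Locally $\Delta$ is the divisor of a term which divides $F$. So
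$$
D=\dv F-\Delta
$$
is an effective Cartier divisor. We claim that $D$ contains no generic point $y$ of an intersection of
$k$ of the $D_i$, for any $k$. Given this, adding $D$ to the list yields a monomial model for
$\langle\Lambda,F\rangle$.

Let $t_1,\dots,t_k$ be monomial equations of these divisors at $y$. By (M1) there is a chain of primes
$0=\mathfrak p_0\subset\dots\subset\mathfrak p_k=\mm_y$ in $\cO_{Y,y}$ with
$t_i\in\mathfrak p_i\setminus\mathfrak p_{i-1}$. Choose a valuation ring dominating $\cO_{Y,y}$ with a chain
of primes above this one, and let $v$ be its valuation. Then the $v(t_i)$ are linearly independent over
$\QQ$. Let $v_0$ be the restriction of $v$ to $K_0$, with residue field $k_0$. Call $a\in K^\times$
\emph{algebraic} if, for some $n\ge1$ and $c\in K_0^\times$, the element $a^n/c$ is a $v$-unit whose residue
is algebraic over $k_0$. The algebraic elements form a subgroup which contains $K_0^\times$ and is closed
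under taking roots. An algebraic $v$-unit has algebraic residue.

We show that some monomial is not algebraic. For a field $\ell$ let $d(\ell)$ be its transcendence degree
over the prime field, plus $1$ in characteristic $0$. Then $d(k(y))=\dim Y-k$ and $d(K_0)=\dim Y-1$. By
(M3), $k(y)$ is generated by residues of monomials. If all monomials were algebraic, then $v_0$ would have
rational rank at least $k$, and we would have $d(k_0)\ge\dim Y-k$. This contradicts Abhyankar's inequality
$\operatorname{rat.rk}v_0+d(k_0)\le d(K_0)$.

Let $f$ be the first of $f_1,\dots,f_{j-1}$ which is not algebraic. The non-zero coefficients $a_i$
in~\eqref{eq:exp} have smaller degree than $f$, so they are algebraic. Suppose that
$v(F)>\min v(a_if^i)$. Let $i_0<\dots<i_s$ be the indices at which the minimum is attained, and let $q$ be
the greatest common divisor of the $i_l-i_0$. Some product of powers of the ratios
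$a_{i_l}f^{i_l}/a_{i_0}f^{i_0}$ is a $v$-unit $z=bf^q$ with $b$ algebraic. Each of these ratios is
$z^{(i_l-i_0)/q}$ times an algebraic unit, and their residues add up to zero. So $z$ is algebraic, and
then so is $f$, a contradiction.

Thus $v(F)=v(\Delta_f)\le v(\Delta)\le v(F)$, where the value of a divisor means that of a local equation
at $y$. Hence the equation of $D$ is a unit at $y$, which proves the claim.

\emph{The case $K=K_0[T]/(\Phi)$, with $\Phi$ monic of degree at least $2$.} Represent the given elements
by polynomials of degree less than $\deg\Phi$. Carry out the construction above for these polynomials and
$\Phi$. Then $\Phi$ is the last member of $\cS$. Let $Y$, $\Lambda$, $D_i$ and $D$ be as in the step which
adjoins $\Phi$. The scheme $D$ is a local complete intersection. It is non-empty, since it contains the
centre of the $\Phi$-adic valuation.

Let $y$ be a generic point of $D$. It lies on no $D_i$. So all monomials are units at $y$, the ring
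$\cO_{Y,y}$ is a localization of the ring $\ZZ[\Lambda]$ generated by $\Lambda$, and $\Phi$ is an equation of
$D$ at $y$. By~\eqref{eq:exp} with $f=T$, the coefficients of all members of $\cS$ lie in $\ZZ[\Lambda_0]$.
Hence $\ZZ[\Lambda]/(\Phi)$ is a localization of $\ZZ[\Lambda_0][T]/(\Phi)$, which is a domain with fraction
field $K$. It follows that $\cO_{Y,y}=K_0[T]_{(\Phi)}$ and $\cO_{D,y}=K$.

So $D$ is irreducible and generically reduced. Being Cohen--Macaulay, it is integral. With the divisors
$D_i\cap D$ and the image of $\Lambda$, it is the required monomial model of $K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lci}]
Write $R$ as a localization of $\ZZ[a_1,\dots,a_n]$ with all $a_i\ne0$. By Lemmas~\ref{lem:models}
and~\ref{lem:compare} there is a monomial model $Y$ of $K$ on which $1$, the $a_i$ and the non-zero
coordinates of $\eta$ are pairwise comparable monomials. Then $\eta$ and $(1:a_1:\dots:a_n)$ are morphisms
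on $Y$. The preimage of $\mathbb A^n$ under the second one is projective and birational over
$\ZZ[a_1,\dots,a_n]$. Let $\Gamma$ be its base change to $R$.
\end{proof}

\end{document}
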